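# A short proof of the Geng–Tong theorem on the contact set of a Q-tensor obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng and Tong studied minimizers of an anisotropic Landau–de Gennes energy whose potential blows up like the power $-s$ of the distance to an obstacle. They proved that the contact set is empty above an explicit threshold in $s$, and bounded its Hausdorff dimension below that threshold. We derive their theorem from two short lemmas, proved by translating and by locally dilating the minimizer. The proof needs no upper bound on the potential, and it improves both the threshold and the dimension bound.

## 1. Introduction

### Setting

Let $\mathcal S$ be the space of symmetric traceless $3\times3$ matrices with the Frobenius norm. Let $K\subset\mathcal S$ be the compact convex set of matrices with eigenvalues in $[-\frac13,\frac23]$, and put $d(P)=\operatorname{dist}(P,\mathcal S\setminus K)$. Throughout, the potential $f:\mathcal S\to[1,\infty]$ satisfies:

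**(H)** $f$ is finite, smooth and convex in the interior of $K$, equals $+\infty$ elsewhere, and $f(P)\to\infty$ as $P\to\partial K$.

For a bounded domain $\Omega\subset\mathbb R^3$ and a constant $A>-\frac35$, let
$$
E(Q)=\int_\Omega \tfrac12|\nabla Q|^2+\tfrac A2|\operatorname{div}Q|^2+f(Q)\,dx .
$$
We call $Q\in H^1(\Omega;K)$ a *minimizer* if $E(Q)<\infty$ and $E(Q)\le E(\tilde Q)$ for every $\tilde Q\in H^1(\Omega;K)$ that equals $Q$ outside a compact subset of $\Omega$. This includes the solution of the Dirichlet problem considered in [GT]. Minimizers are continuous in $\Omega$ (Lemma 3), so the *contact set*
$$
\mathcal C=\{x\in\Omega: Q(x)\in\partial K\}
$$
is well defined and relatively closed.

### Known results

Put $s(A)=2/(2p(A)-1)$, where $p(0)=\infty$ and otherwise
$$
p(A)=\begin{cases}
1+\dfrac3A+\dfrac9{5A^2}, & -\frac35<A\le\sqrt{18/5},\\[2mm]
1+\dfrac{3+5A}{2\sqrt{10}\,A-6}, & \sqrt{18/5}<A\le\frac35+\sqrt{18/5},\\[2mm]
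1+\dfrac{3+\sqrt{9+6A}}{2A}, & A>\frac35+\sqrt{18/5}.
\end{cases}
$$
The main theorem of Geng and Tong is the following.

**Theorem A** ([GT, Theorem 1.3]). *Suppose that $m\,d^{-s}\le f\le M d^{-s}$ on $K$ for some $s,m,M>0$, and let $Q$ be a minimizer.*

1. *If $s>s(A)$, then $\mathcal C=\varnothing$ and $Q$ is smooth in $\Omega$.*
2. *If $s\le s(A)$, then $\dim_H\mathcal C\le 3\,(1-s/s(A))$.*

It rests on their Proposition 1.1, which gives $\nabla Q\in L^q_{\rm loc}$ for $q<6p(A)$. Under additional hypotheses on $Df$ and $D^2f$, they prove further dimension bounds [GT, Theorem 1.4].

Earlier, Ball and Majumdar proved that $\mathcal C=\varnothing$ when $A=0$; see [BM, BP1]. Evans, Kneuss and Tran [EKT] proved that $Q\in H^2_{\rm loc}$. They also obtained $\dim_H\mathcal C\le1$ if $f\ge m\,d^{-2}$, or if $D^2f+CI\ge c\,Df\otimes Df$ for some $c>0$. Liu and Xu [LX] recently proved the same bound for the gradient flow with the Ball–Majumdar potential. For two-dimensional domains, see Bauman and Phillips [BP1, BP2]. I know of no proof of Theorem A other than the original one.

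### What is new

Put
$$
\sigma=\sqrt{1+\tfrac53A},\qquad p_*=\frac{1+\sigma^2}{(\sigma-1)^2},\qquad s_*=\frac2{2p_*-1}=2\Big(\frac{\sigma-1}{\sigma+1}\Big)^2,
$$
with $p_*=\infty$ and $s_*=0$ when $A=0$.

**Theorem 1.** *Suppose that $f\ge m\,d^{-s}$ on $K$ for some $s,m>0$, and let $Q$ be a minimizer.*

1. *If $s>s_*$, then $\mathcal C=\varnothing$ and $Q$ is smooth in $\Omega$.*
2. *If $s\le s_*$, then $\dim_H\mathcal C\le\frac6{s+2}\,(1-s/s_*)$.*

We check in Section 4 that $s_*<s(A)$ for every $A\ne0$, so Theorem 1 contains Theorem A. For example, $A=1$ gives $s_*\approx0.116$ and $s(A)\approx0.189$.

The main point is the proof, which simplifies both halves of the original argument.

- **Gradient integrability.** In [GT] this uses two sharp matrix inequalities, an auxiliary splitting parameter, and a three-case optimization over that parameter. We keep the difference-quotient test function of [EKT, GT], but replace this algebra by the one-line inequality (1).
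- **The contact set.** In [GT] one computes $d$ explicitly and builds retractions of $K$. These give a recursive inequality for the measures of the sets $\{d(Q)\le a\}$, which is iterated separately for the two parts of the theorem. We replace these steps by one domain variation (Lemma 4). It gives both parts at once and uses nothing about the shape of $K$.

Inequality (1) is a case of Kantorovich's inequality. Its use here is in the spirit of $L^p$-dissipativity and $p$-ellipticity [CM, CD, DLP]. Domain variations are a standard tool for the zero sets of solutions of $\Delta u=u^{-p}$, where they yield a monotonicity formula; see [DWW]. We need no monotonicity.

Two short additional arguments, not needed for Theorem A, give the following.

**Theorem 2.** *Let $Q$ be a minimizer.*

1. *In part 2 of Theorem 1, one has $\dim_H\mathcal C\le\frac2{s+2}\,(1-s/s_*)$.*
2. *Under (H) alone, $\mathcal C$ has zero $H^1$-capacity. In particular, $\dim_H\mathcal C\le1$.*

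This contains [GT, Theorem 1.4], without its hypotheses on $Df$ and $D^2f$. The perturbation result for small $A$ and the boundary result in [GT] are separate statements, which we do not treat.

### Tools

We use the Sobolev, Poincaré and Morrey inequalities, interior Schauder estimates for constant-coefficient elliptic systems, and the following standard consequence of Vitali's covering lemma [EG, §2.4.3].

**(D)** *If $w\in L^1_{\rm loc}(\Omega)$ and $0<\tau<3$, then the set of $x\in\Omega$ with $\limsup_{r\to0}r^{-\tau}\int_{B_r(x)}|w|>0$ has $\mathcal H^\tau$-measure zero.*

## 2. Integrability of the gradient

For $Z=(Z_{ijk})\in\mathcal S\otimes\mathbb R^3$ let $(TZ)_i=\sum_jZ_{ijj}$, so that $T\nabla Q=\operatorname{div}Q$. The elastic energy density is $\frac12\mathbb A\nabla Q\cdot\nabla Q$, where $\mathbb A=I+A\,T^*T$. The adjoint of $T$ is
$$
(T^*b)_{ijk}=\tfrac12(b_i\delta_{jk}+b_j\delta_{ik})-\tfrac13b_k\delta_{ij},
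$$
so $TT^*=\frac53I$. Hence the symmetric operator $\mathbb A$ has only the eigenvalues $1$ and $\sigma^2$. Expanding $(\mathbb AZ-Z)\cdot(\mathbb AZ-\sigma^2Z)=0$ gives
$$
\mathbb AZ\cdot Z=\frac{|\mathbb AZ|^2+\sigma^2|Z|^2}{1+\sigma^2}\ \ge\ \frac{2\sigma}{1+\sigma^2}\,|\mathbb AZ|\,|Z|=\Big(1-\frac1{p_*}\Big)|\mathbb AZ|\,|Z| . \tag{1}
$$

**Lemma 3.** *Every minimizer $Q$ belongs to $H^2_{\rm loc}$, and hence to $C^{0,1/2}_{\rm loc}$. If $1\le p<p_*$, then $|\partial_kQ|^p\in H^1_{\rm loc}$ for $k=1,2,3$, and $\nabla Q\in L^{6p}_{\rm loc}$.*

*Proof.* Fix $\eta\in C_c^\infty(\Omega)$ and $0<h<\operatorname{dist}(\operatorname{supp}\eta,\partial\Omega)$. Put
$$
Q^h=Q(\cdot+he_k),\qquad v=\frac{Q^h-Q}h,\qquad \psi=\eta^2|v|^{2p-2}v .
$$
Since $v$ is bounded and $z\mapsto|z|^{2p-2}z$ is $C^1$, we have $\psi\in H^1$.

For small $t>0$ we can write $t\psi=\lambda(Q^h-Q)$ with $0\le\lambda(x)\le1$. By convexity, $Q+t\psi$ and $Q^h-t\psi$ take values in $K$, and
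$$
f(Q+t\psi)+f(Q^h-t\psi)\le f(Q)+f(Q^h).
$$
The translate $Q^h$ is a minimizer on $\Omega-he_k$. Compare $Q$ with $Q+t\psi$, compare $Q^h$ with $Q^h-t\psi$, and add. This gives
$$
0\le-th\int\mathbb A\nabla v\cdot\nabla\psi+t^2\int\mathbb A\nabla\psi\cdot\nabla\psi .
$$
Dividing by $t$ and letting $t\to0$, we obtain
$$
\int\mathbb A\nabla v\cdot\nabla\psi\le0. \tag{2}
$$

The derivative of $z\mapsto|z|^{2p-2}z$ is $|z|^{2p-2}\big(pI+(p-1)R_z\big)$, where $R_z=2\,z\otimes z/|z|^2-I$ is an isometry of $\mathcal S$ (set $R_0=I$). Since $p(1-1/p_*)-(p-1)=1-p/p_*$, inequality (1) and Cauchy–Schwarz give
$$
\mathbb A\nabla v\cdot\nabla\big(|v|^{2p-2}v\big)\ge\Big(1-\frac p{p_*}\Big)|v|^{2p-2}\,|\mathbb A\nabla v|\,|\nabla v| .
$$
Inserting this into (2), we find
$$
\Big(1-\frac p{p_*}\Big)\int\eta^2|v|^{2p-2}|\mathbb A\nabla v|\,|\nabla v|\le2\int|\eta|\,|\nabla\eta|\,|v|^{2p-1}|\mathbb A\nabla v| .
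$$
As $|\mathbb AZ|$ is comparable to $|Z|$, Cauchy–Schwarz yields
$$
\int\eta^2|v|^{2p-2}|\nabla v|^2\le C(A,p)\int|\nabla\eta|^2|v|^{2p}. \tag{3}
$$

For $p=1$, letting $h\to0$ in (3) shows that $Q\in H^2_{\rm loc}$. For general $p<p_*$, suppose that $\partial_kQ\in L^{2p}_{\rm loc}$. Then $v\to\partial_kQ$ in $L^{2p}_{\rm loc}$ as $h\to0$, and (3) bounds $\eta|v|^p$ in $H^1$. Therefore
$$
\partial_kQ\in L^{2p}_{\rm loc}\ \Longrightarrow\ |\partial_kQ|^p\in H^1_{\rm loc}\ \Longrightarrow\ \partial_kQ\in L^{6p}_{\rm loc},
$$
the second implication being Sobolev's inequality. Applying this with the exponents $\min(3^j,p)$, $j=0,1,\dots$, proves the lemma in finitely many steps. ∎

On the open set $\Omega\setminus\mathcal C$, the continuous map $Q$ takes values in the interior of $K$. It therefore satisfies the Euler–Lagrange system
$$
\operatorname{div}(\mathbb A\nabla Q)=Df(Q)\qquad\text{in }\Omega\setminus\mathcal C. \tag{4}
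$$
By Schauder estimates, $Q\in C^{j,1/2}_{\rm loc}$ implies $Q\in C^{j+2,1/2}_{\rm loc}$ on this set. So $Q$ is smooth in $\Omega\setminus\mathcal C$.

## 3. The gradient blows up at contact points

**Lemma 4.** *Suppose that $f\ge m\,d^{-s}$ on $K$, and put $\theta=s/(s+2)$. Let $Q$ be a minimizer with $\nabla Q\in L^q_{\rm loc}$, where $3<q<\infty$. Then for every $x_0\in\mathcal C$,*
$$
\limsup_{r\to0}\,r^\theta G(r)>0,\qquad\text{where}\quad G(r)=\Big(r^{-3}\int_{B_r(x_0)}|\nabla Q|^q\Big)^{1/q}.
$$

*Proof.* Take $x_0=0$. For $X\in C_c^\infty(\Omega;\mathbb R^3)$ and small $|t|$, the map $Q\circ(\mathrm{id}+tX)^{-1}$ is a competitor. With $J_t=I+t\nabla X$, its energy is
$$
\int_\Omega\Big[\tfrac12\,\mathbb A(\nabla Q\,J_t^{-1})\cdot(\nabla Q\,J_t^{-1})+f(Q)\Big]\det J_t\,dx .
$$
This is differentiable in $t$, because $|\nabla Q|^2$ and $f(Q)$ are integrable. The derivative vanishes at $t=0$, so
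$$
\Big|\int f(Q)\operatorname{div}X\Big|\le C\int|\nabla Q|^2|\nabla X| . \tag{5}
$$

Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta\ge0$ and $\int\zeta=1$. For small $r$, consider the average
$$
F(r)=\int f(Q(x))\,r^{-3}\zeta(x/r)\,dx .
$$
The field $X=r^{-4}\zeta(x/r)\,x$ is supported in $B_r$. It satisfies $|\nabla X|\le Cr^{-4}$ and $\operatorname{div}X=-\partial_r\big(r^{-3}\zeta(x/r)\big)$. Thus (5) and Hölder's inequality give
$$
|F'(r)|\le C\,G(r)^2/r . \tag{6}
$$

Suppose that $G(r)=o(r^{-\theta})$ as $r\to0$. Since $\theta>0$, integrating (6) from $r$ to a fixed radius gives
$$
F(r)=o(r^{-2\theta}).
$$
On the other hand, $Q(0)\in\partial K$. So for small $r$ and all $x\in B_r$, Morrey's inequality gives
$$
d(Q(x))\le|Q(x)-Q(0)|\le C\,r\,G(r)\le r^{1-\theta}.
$$
Hence $F(r)\ge m\,r^{-s(1-\theta)}=m\,r^{-2\theta}$, a contradiction. ∎

## 4. Proofs of Theorem 1 and Theorem A

*Proof of Theorem 1.* Fix $1\le p<p_*$ and put $\tau=3(1-2p\theta)<3$. By Lemmas 3 and 4 with $q=6p$, the function $|\nabla Q|^{6p}$ is locally integrable, and
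$$
\limsup_{r\to0}\,r^{-\tau}\int_{B_r(x_0)}|\nabla Q|^{6p}>0\qquad\text{for every }x_0\in\mathcal C .
$$
If $\tau\le0$, no point has this property, so $\mathcal C=\varnothing$ and $Q$ is smooth by (4). If $\tau>0$, then $\mathcal H^\tau(\mathcal C)=0$ by (D). As $p\uparrow p_*$, the number $\tau$ decreases to
$$
3(1-2p_*\theta)=\frac6{s+2}\Big(1-\frac s{s_*}\Big), \tag{7}
$$
read as $-\infty$ when $A=0$. This limit is negative exactly when $s>s_*$. Both assertions follow. ∎

*Proof of Theorem A.* It suffices to show that $s_*\le s(A)$. Indeed, part 1 is then immediate from Theorem 1. In part 2, either $s>s_*$ and $\mathcal C$ is empty, or
$$
\dim_H\mathcal C\le3(1-s/s_*)\le3(1-s/s(A)).
$$

For $A=0$ both thresholds vanish. For $A\neq0$ we check that $p_*>p(A)$ in each of the three ranges defining $p(A)$. We use $p_*-1=2\sigma/(\sigma-1)^2$ and $A=\frac35(\sigma^2-1)$.

- In the first range,
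$$
p_*-1=\frac{2\sigma(\sigma+1)^2}{(\sigma^2-1)^2}\ge\frac{8\sigma^2}{(\sigma^2-1)^2}>\frac{5\sigma^2}{(\sigma^2-1)^2}=p(A)-1 .
$$
- In the second range, $2\sqrt{10}\,A>12$ and $A<\frac52$, so $1<\sigma<\frac73$. Since $2\sigma/(\sigma-1)^2$ decreases for $\sigma>1$,
$$
p_*-1>\tfrac{21}8>\tfrac{31}{12}>p(A)-1 .
$$
- In the third range, $A>1$, and
$$
A(p_*-1)=\frac{6\sigma(\sigma+1)}{5(\sigma-1)}>\tfrac65(\sigma+2)=\tfrac{12}5+\sqrt{\tfrac{36}{25}+\tfrac{12}5A}>\tfrac32+\sqrt{\tfrac94+\tfrac32A}=A(p(A)-1).
$$

This completes the proof. ∎

The same comparison shows that Lemma 3 contains [GT, Proposition 1.1].

## 5. Supplement: proof of Theorem 2

**Part 1.** Fix $1\le p<p_*$ and put $\gamma=p\theta$. Since $s\le s_*$, identity (7) gives $0<2\gamma<1$. By Lemma 3, $g=\sum_k|\partial_kQ|^p$ belongs to $H^1_{\rm loc}$.

Let $x_0\in\mathcal C$, write $B_r=B_r(x_0)$, and put $N(r)=\big(|B_r|^{-1}\int_{B_r}g^6\big)^{1/6}$. This is comparable to $G(r)^p$, with $G$ as in Lemma 4 and $q=6p$. The mean of $g$ over $B_r$ is at most $N(r)$, so the Sobolev–Poincaré inequality gives
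$$
N(r/2)\le N(r)+C\Big(r^{-1}\int_{B_r}|\nabla g|^2\Big)^{1/2}.
$$

Suppose that $\int_{B_r}|\nabla g|^2=o(r^{1-2\gamma})$. Then $n(r)=r^\gamma N(r)$ satisfies $n(r/2)\le2^{-\gamma}n(r)+o(1)$, so $n(2^{-j})\to0$. Since $n(r)\le Cn(2^{-j})$ for $2^{-j-1}\le r\le2^{-j}$, we get $n(r)\to0$. This contradicts Lemma 4.

Hence (D), applied to $|\nabla g|^2$, gives $\mathcal H^{1-2p\theta}(\mathcal C)=0$. Let $p\uparrow p_*$ and use (7). ∎

**Part 2.** Since $E(Q)<\infty$, the set $\mathcal C$ has Lebesgue measure zero. By (4), $|Df(Q)|\le C|\nabla^2Q|$ on $\Omega\setminus\mathcal C$. Define
$$
u_j=\big(1-j^{-2}f(Q)\big)_+\,\big(1-j^{-1}|\nabla Q|\big)_+\quad\text{on }\Omega\setminus\mathcal C,\qquad u_j=0\quad\text{on }\mathcal C .
$$
By (H) and the continuity of $Q$, each $u_j$ vanishes in a neighbourhood of $\mathcal C$. It is therefore locally Lipschitz in $\Omega$. Also $0\le u_j\le1$ and $u_j\to1$ almost everywhere. Where $u_j>0$ we have $|\nabla Q|<j$, so almost everywhere
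$$
|\nabla u_j|\le j^{-1}|Df(Q)|+j^{-1}|\nabla^2Q|\le Cj^{-1}|\nabla^2Q| .
$$
As $Q\in H^2_{\rm loc}$, it follows that $u_j\to1$ in $H^1_{\rm loc}$.

Given a compact set $S\subset\mathcal C$, choose $\eta\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near $S$. The functions $\eta(1-u_j)$ equal $1$ near $S$ and tend to $0$ in $H^1(\mathbb R^3)$. So $S$ has zero capacity. So does $\mathcal C$, being a countable union of such sets. Finally, a subset of $\mathbb R^3$ of zero $H^1$-capacity is $\mathcal H^\tau$-null for every $\tau>1$ [EG, §4.7.2]. ∎

**Comparison with [GT, Theorem 1.4].** For power-law potentials, the bounds there equal $c\,(1-s/s(A))$, where
$$
c=\frac{9s(A)}{3s(A)+2}\ \text{ if }p(A)\le2,\qquad c=1+\frac{2s(A)}{2+s(A)}\ \text{ if }p(A)>2 .
$$
In both cases $c>1>\frac2{s+2}$, so these bounds follow from part 1 of Theorem 1 and part 1 of Theorem 2. For logarithmic potentials, the bounds there are all at least $1$, so they follow from part 2 of Theorem 2.
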